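\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sm}{\!\setminus\!}

\title{Descents of plane partitions, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yeliussizov showed that recording descents is a bijection from plane partitions to nonnegative integer matrices. He obtained a product formula for the descent generating function, and Schur polynomial formulas for plane partitions in a box. We derive these results from one observation: to write a decreasing word over smaller entries of a decreasing row, and keep the row decreasing, one must place each letter as far left as possible. This gives the bijection at once. Together with its mirror image it gives the Schur formulas, with no determinants, RSK correspondence or jeu de taquin. The proofs use no outside results.
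\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The results}
A \emph{plane partition} is an array $\pi=(\pi_{ij})_{i,j\ge1}$ of nonnegative integers, with finite support, whose rows and columns weakly decrease. Its \emph{shape} is its support. Let $\PP(k,n,m)$ be the set of plane partitions with at most $k$ nonzero columns, at most $n$ nonzero rows, and entries at most $m$. Put
\[
\Des(\pi)=\{(i,j):\pi_{ij}>\pi_{i+1,j}\},\qquad
\Phi(\pi)_{i\ell}=\#\{j:\pi_{ij}=\ell>\pi_{i+1,j}\}.
\]
Throughout, $k,n,m$ are positive integers unless we write $\infty$. The main theorem of \cite{Y1} is the following.

\begin{theorem}[{\cite[\S\S3--4]{Y1}}]\label{A}
The map $\Phi$ is a bijection from $\PP(\infty,n,m)$ to the set of $n\times m$ matrices of nonnegative integers. Consequently
\begin{equation}\label{prod}
\sum_{\pi\in\PP(\infty,n,m)}\ \prod_{(i,j)\in\Des(\pi)}x_iz_{\pi_{ij}}
=\prod_{i=1}^n\prod_{\ell=1}^m\frac1{1-x_iz_\ell}.
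\end{equation}
\end{theorem}

The formulas of \cite{Y1} for finite $k$ involve the Schur polynomial of the rectangle $\rho=(k^n)$. We need only its definition. A \emph{tableau} is an $n\times k$ integer array with weakly decreasing rows and strictly decreasing columns. For variables $y_p$ indexed by an interval $I$ of integers, $s_\rho((y_p)_{p\in I})$ is the sum of $\prod_{i,j}y_{T_{ij}}$ over all tableaux $T$ with entries in $I$. We prove the boxed formulas in the refined form due to Motegi and Scrimshaw \cite[Cor.~3.14]{MS}.

\begin{theorem}\label{B}
For $\pi\in\PP(k,n,m)$, give each cell $(i,j)$ of the $n\times k$ rectangle the weight $z_{\pi_{ij}}$ if it is in $\Des(\pi)$, and the weight $t_i$ otherwise. Let $\mathrm{wt}(\pi)$ be the product of these weights. Then
\[
\sum_{\pi\in\PP(k,n,m)}\mathrm{wt}(\pi)=s_\rho(t_1,\dots,t_n,z_1,\dots,z_m).
\]
\end{theorem}

Section~\ref{spec} deduces the Cauchy-type identity, the corner volume and up-hook volume formulas, and the equidistribution theorem of \cite{Y1}.

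\subsection*{Previous proofs}
In \cite{Y1,Y2}, Theorem~\ref{A} is proved by an insertion algorithm that grows $\pi$ by column segments; its verification is largely left to the reader. The simplest proof I know of is that of Amanov and Yeliussizov \cite[\S\S3--4]{AY}, which works in all dimensions. In the present notation it has three steps. One changes coordinates to $h_{i\ell}=\#\{j:\pi_{ij}\ge\ell\}$. One shows that $\Phi(\pi)_{i\ell}=h_{i\ell}-\max(h_{i+1,\ell},h_{i,\ell+1})$, which is Stanley's transfer map \cite{S2}. Finally one inverts this map by last passage times.

The boxed formulas have needed separate and heavier arguments. In \cite[\S6.2]{Y1} they are deduced by comparing the classical Jacobi--Trudi formula with a Jacobi--Trudi formula for dual Grothendieck polynomials. The latter is quoted from \cite{Y3}; Kim \cite{K} later proved flagged generalizations. Yeliussizov remarks in \cite{Y2} that the resulting coincidence with a Schur polynomial is ``not at all obvious combinatorially''. The proof in \cite{MS} starts from the RSK-based Schur expansion of Lam and Pylyavskyy \cite{LP} and converts it into a lattice model. Elizalde and Rubey \cite{ER} give a closely related bijection between noncrossing paths and flagged tableaux, using moves like jeu de taquin. The equidistribution theorem in \cite{Y1} relies on one more outside result, Stanley's trace formula \cite{S1}.

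\subsection*{What is new}
The theorems are known. The contribution is a proof of both from a single statement about one row, Lemma~\ref{greedy}.

For Theorem~\ref{A}, the change of coordinates and the last passage recursion disappear, and all that has to be checked is one inequality between neighbouring entries. The proof in \cite{AY} is already short, so this saving is modest. The larger saving is that the same lemma proves Theorem~\ref{B} in about a page, replacing the determinant formulas and tableau algorithms above. Not even the symmetry of Schur polynomials is needed, and the trace formula comes out as a consequence.

Three ingredients have precedents. The rule \eqref{rule} is the way Schensted insertion \cite{Sch} changes a single row. The statement of Lemma~\ref{exchange} is a special case of a theorem of Elizalde and Rubey on top and bottom contacts of lattice paths \cite[Thm.~3.1]{ER}, which they prove by bracket matching and iterated local moves. We prove the case we need directly. Commuting transfer matrices are a standard device from solvable lattice models.

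\section{One row, and the proof of Theorem~\ref{A}}

A \emph{row} is a weakly decreasing sequence of integers, finite or infinite. A \emph{word} is a finite, possibly empty, weakly decreasing sequence of integers. For sequences $b,c$ of the same length, $b\ge c$ means $b_j\ge c_j$ for all $j$, and $b>c$ means $b_j>c_j$ for all $j$. Write $b\sm c$ for the subsequence of $b$ in the positions where $b_j\ne c_j$.

\begin{lemma}\label{greedy}
Let $c$ be a row and $w=(w_1,\dots,w_r)$ a word. There is a row $b\ge c$ with $b\sm c=w$ if and only if the positions
\begin{equation}\label{rule}
p_s=\min\{j>p_{s-1}:c_j<w_s\}\qquad(1\le s\le r,\ \ p_0=0)
\end{equation}
all exist. In that case $b$ is unique: it arises from $c$ by overwriting each $c_{p_s}$ with $w_s$.
\end{lemma}

\begin{proof}
The sequences $b\ge c$ with $b\sm c=w$ are exactly those obtained by writing $w_1,\dots,w_r$ over $c$ in some positions $p_1<\dots<p_r$ with $c_{p_s}<w_s$. An ascent $b_{j-1}<b_j$ can occur only if position $j$ is overwritten and position $j-1$ is not. So $b$ is a row if and only if, for each $s$, either $p_s-1=p_{s-1}$ or $c_{p_s-1}\ge w_s$. Since $c$ is weakly decreasing, this is \eqref{rule}.
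\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\pi_i$ denote the $i$th row of $\pi$. Row $i$ of $\Phi(\pi)$ lists the multiplicities of the letters $1,\dots,m$ in the word $\pi_i\sm\pi_{i+1}$. So prescribing $\Phi(\pi)$ means prescribing these $n$ words. Starting from $\pi_{n+1}=0$, Lemma~\ref{greedy} gives exactly one choice for each of $\pi_n,\dots,\pi_1$ in turn. The positions \eqref{rule} exist because the letters are positive and each row is eventually zero. Hence $\Phi$ is bijective.

The summand in \eqref{prod} is $\prod_{i,\ell}(x_iz_\ell)^{\Phi(\pi)_{i\ell}}$. Summing $nm$ geometric series gives \eqref{prod}.
\end{proof}

For example, the matrix with rows $0101$, $1001$, $0200$ prescribes the words $42$, $41$, $22$. Its plane partition is built from the bottom up:
\[
000\ \to\ \mathbf{22}0\ \to\ \mathbf42\mathbf1\ \to\ 4\mathbf{42}.
\]

\section{The mirror image, and the proof of Theorem~\ref{B}}

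In this section all rows have length $k$. A plane partition is a weakly decreasing chain of rows, and a tableau is a strictly decreasing chain of rows. The next lemma moves a strict inequality past a weak one.

\begin{lemma}\label{exchange}
For any rows $a,c$ there is a bijection $b\mapsto b'$ from the rows $b$ with $a>b\ge c$ to the rows $b'$ with $a\ge b'>c$, such that $b\sm c=b'\sm a$.
\end{lemma}

\begin{proof}
Assume $a>c$, since otherwise both sets are empty. Say that a word $w=(w_1,\dots,w_r)$ \emph{fits} if there are positions $j_1<\dots<j_r$ with $a_{j_s}>w_s>c_{j_s}$ for all $s$.

If $a>b\ge c$, then $b\sm c$ fits. Conversely, suppose that $w$ fits. By induction on $s$, the position $p_s$ in \eqref{rule} exists and is at most $j_s$, because $j_s$ is a candidate for the minimum. Thus $w_s<a_{j_s}\le a_{p_s}$, and the unique row $b\ge c$ with $b\sm c=w$ satisfies $a>b$. So $b\mapsto b\sm c$ is a bijection from the first set to the words that fit.

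Reversing all sequences and negating their entries interchanges the roles of $a$ and $c$, and preserves the condition of fitting. Hence $b'\mapsto b'\sm a$ is a bijection from the second set to the same words.
\end{proof}

Thus the same word is written as far left as possible over $c$, or as far right as possible over $a$. For $a=5553$ and $c=3100$, the word $42$ gives $b=\mathbf{42}00$ and $b'=55\mathbf{42}$.

\begin{proof}[Proof of Theorem~\ref{B}]
Take variables $y_{-n},\dots,y_m$ with
\[
(y_{1-n},\dots,y_0,\,y_1,\dots,y_m)=(t_1,\dots,t_n,\,z_1,\dots,z_m).
\]
For a word $w$, let $\#w$ be its length and put $y^w=\prod_sy_{w_s}$. Define square matrices $W_t$ and $S$, indexed by the rows with entries in $[-n,m]$, by
\[
W_t(b,c)=y^{b\setminus c}\,t^{\,k-\#(b\setminus c)}\quad\text{if }b\ge c,
\qquad\quad S(b,c)=y^b\quad\text{if }b>c,
\]
with all other entries zero. Since $y^{a\setminus b'}y^{b'}=y^ay^{b'\setminus a}$, Lemma~\ref{exchange} gives
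\[
(SW_t)(a,c)
=y^a\!\sum_{a>b\ge c}\!y^{b\setminus c}\,t^{\,k-\#(b\setminus c)}
=y^a\!\sum_{a\ge b'>c}\!y^{b'\setminus a}\,t^{\,k-\#(b'\setminus a)}
=(W_tS)(a,c).
\]
So $S$ commutes with every $W_t$.

Let $e_p$ be the standard basis column vector indexed by the constant row $(p,\dots,p)$. For $-n<p\le0$ we have
\begin{equation}\label{floor}
W_{y_p}e_p=Se_{p-1}.
\end{equation}
Indeed, on both sides the coordinate at $b$ is $y^b$ if all $b_j\ge p$, and zero otherwise. Now apply \eqref{floor}, move the resulting $S$ to the left, and repeat:
\[
W_{y_{1-n}}\cdots W_{y_{-1}}W_{y_0}\,e_0
=S\,W_{y_{1-n}}\cdots W_{y_{-1}}\,e_{-1}
=\dots=S^ne_{-n}.
\]
Add up the coordinates of the first and last vectors. The first vector is $W_{t_1}\cdots W_{t_n}e_0$. It gives the sum of $\mathrm{wt}(\pi)$ over chains of rows $\pi_1\ge\dots\ge\pi_n\ge(0,\dots,0)$, that is, over $\PP(k,n,m)$. The last gives the sum of $y^{T_1}\cdots y^{T_n}$ over chains $T_1>\dots>T_n>(-n,\dots,-n)$. By definition this is $s_\rho(y_{1-n},\dots,y_m)$.
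\end{proof}

\section{Specializations}\label{spec}

Put $|\pi|=\sum_{i,j}\pi_{ij}$, $\tr(\pi)=\sum_i\pi_{ii}$ and $\des(\pi)=\#\Des(\pi)$. The \emph{corner volume} and the \emph{up-hook volume} are
\[
|\pi|_c=\sum_{(i,j)\in\Des(\pi)}\pi_{ij},\qquad
|\pi|_{uh}=\sum_{(i,j)\in\Des(\pi)}(\pi_{ij}+i-1).
\]
Let $\PP'(k,n,m)$ consist of the elements of $\PP(k,n,m)$ whose shape is the whole rectangle $\rho$. The generalized dual Grothendieck polynomial $g_\lambda(\mathbf x;\mathbf z)$ of \cite{Y1} is, by definition, the part of the sum \eqref{prod} in which $\pi$ has shape $\lambda$.

\begin{corollary}[{\cite[\S\S5--6]{Y1}}]
\leavevmode
\begin{enumerate}
\item[(i)] The sum of $g_\lambda(\mathbf x;\mathbf z)$ over partitions $\lambda$ with at most $n$ parts is $\prod_{i=1}^n\prod_{\ell=1}^m(1-x_iz_\ell)^{-1}$.
\item[(ii)] The sums of $q^{|\pi|_c}$ over $\PP(k,n,m)$, $\PP'(k,n,m)$ and $\PP(\infty,n,m)$ are, respectively,
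\[
s_\rho(1^n,q,\dots,q^m),\qquad s_\rho(1^{n-1},q,\dots,q^m),\qquad\prod_{\ell=1}^m(1-q^\ell)^{-n}.
\]
\item[(iii)] We have
\[
\sum_{\pi\in\PP(\infty,n,m)}u^{\des(\pi)}q^{|\pi|_{uh}}
=\prod_{i=1}^n\prod_{\ell=1}^m\frac1{1-uq^{i+\ell-1}}
=\sum_{\tau\in\PP(m,n,\infty)}u^{\tr(\tau)}q^{|\tau|}.
\]
In particular, $(\des,|\cdot|_{uh})$ and $(\tr,|\cdot|)$ are equidistributed on the set of all plane partitions.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Group the terms of \eqref{prod} by shape.

(ii) Set $z_\ell=q^\ell$. The first formula is Theorem~\ref{B} with all $t_i=1$. For the second, change $t_n$ to $0$. On the left this forces every cell of row $n$ to be a descent, that is, to have a positive entry. On the right it removes one letter from the alphabet. The third formula is \eqref{prod} with all $x_i=1$.

(iii) The first equality is \eqref{prod} with $x_i=q^{i-1}$ and $z_\ell=uq^\ell$. The second is Stanley's trace formula, which we now deduce. In Theorem~\ref{B} set $t_i=q^{i-n}$ and $z_\ell=uq^\ell$. Multiply both sides by $q^{k\binom n2}$, that is, by $q^{n-i}$ for each cell $(i,j)$. This gives
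\begin{equation}\label{trace}
\sum_{\pi\in\PP(k,n,m)}\ \prod_{(i,j)\in\Des(\pi)}uq^{\pi_{ij}+n-i}
=\sum_Tu^{\#\{(i,j)\,:\,T_{ij}\ge1\}}\;q^{\sum_{i,j}(T_{ij}+i-1)},
\end{equation}
where $T$ runs over the tableaux with entries in $[1-n,m]$.

The shift $\sigma_{ij}=T_{ij}+i-1$ maps these tableaux bijectively onto $\PP(k,n,m)$. Conjugating each row, $\tau_{i\ell}=\#\{j:\sigma_{ij}\ge\ell\}$, maps that set bijectively onto $\PP(m,n,k)$. Here $|\tau|=|\sigma|$ and $\tau_{ii}=\#\{j:T_{ij}\ge1\}$. So the right side of \eqref{trace} is the sum of $u^{\tr(\tau)}q^{|\tau|}$ over $\PP(m,n,k)$.

Let $k\to\infty$, coefficientwise. By \eqref{prod}, the left side of \eqref{trace} tends to $\prod_{i,\ell}(1-uq^{\ell+n-i})^{-1}$. Replacing $i$ by $n+1-i$ gives the second equality. Letting $n,m\to\infty$ gives the equidistribution.
\end{proof}

\end{document}
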